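\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A spectral dimension barrier for uniform Gaussian approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the largest eigenvalue of the correlation matrix limits the dimension in which a Gaussian approximation is possible. The data are $n$ i.i.d.\ mean-zero vectors in $\R^d$. Their coordinates have variances bounded away from zero and bounded moments of order $m>2$, and their correlation matrix has largest eigenvalue at most $s\in[4,d]$. Unless
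\[
\log(d)\,\log^{2-2/m}(s)=o\big(n^{1-2/m}\big),
\]
no statistic, randomized or not, is uniformly close over hyperrectangles to the Gaussian with that correlation matrix. We prove that this condition is also sufficient for every $s$ if $m\leq4$, and for every $m$ if $s$ is bounded. At $s=d$ it reduces to the known barrier for unrestricted correlations, where the exponent on $n$ is below $1/3$. For bounded $s$ it reads $\log(d)=o(n^{1-2/m})$, and the exponent tends to one as $m$ grows. This barrier is attained by the signed roots of coordinatewise empirical likelihood ratios of winsorized data. It lies beyond the limit $n^{1/3}$ for sums and $t$-statistics if $m>3$, and beyond the range $n^{1/2}$ of bootstrap calibration if $m>4$. For every $m$, a bound $s$ that is polynomial in $n$ costs only a power of $\log(n)$.
\end{abstract}

\section{Introduction}
This article shows that, when the correlation matrix has bounded spectrum, a classical statistic is approximately Gaussian over hyperrectangles in far higher dimension than sums and $t$-statistics are, and that no statistic can improve on it.

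Let $X_1,\dots,X_n$ be i.i.d.\ in $\R^d$ with law $P$, mean zero, covariance matrix $\Sigma$ and correlation matrix $\Sigma_0$. Put $\gamma_A=\mathsf N_d(0,A)$ and let $\mc H_d$ be the class of closed, possibly unbounded, hyperrectangles. The dimension $d$ may grow with $n$. For a statistic $T_n$ with values in $\R^d$, the quantity of interest is
\[
\rho_n(T_n,A)=\sup_{H\in\mc H_d}\big|P^{\otimes n}(T_n\in H)-\gamma_A(H)\big|.
\]
The study of this distance for $S_n=n^{-1/2}\sum_iX_i$ with $d\gg n$ goes back to \citet{CCK13}. For bounded coordinates it is now known that $\rho_n(S_n,\Sigma)$ is of order $\log^{3/2}(d)/\sqrt n$. This is due to \citet{AL26} for nondegenerate $\Sigma$ and, up to a logarithm of $n$, to \citet{CCKK26} in general; see also \citet{LM26}. The restriction $\log(d)=o(n^{1/3})$ remains for independent coordinates, because of skewness \citep{CCK23}. Symmetry moves it only to $n^{1/2}$ \citep{DL21}.

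With $m>2$ moments, winsorized means permit exponentially large $d$ \citep{KP25}. \citet{Kock26} proved that, without restrictions on $\Sigma$, every statistic needs
\begin{equation}\label{eq:kock}
\log(d)=o\big(n^{(m-2)/(3m-2)}\big),
\end{equation}
and that winsorized means attain this rate for $m\leq4$, and up to a power of $\log(n)$ for $m>4$. That paper leaves open what happens on classes with more structure.

Under structure, the existing results concern self-normalized sums. They allow $\log(d)=o(n^{1-2/m})$ for independent coordinates and $m\leq3$ \citep{Das24}; \citet{QCS25} and \citet{SZ26} treat dependent coordinates. Further moments do not extend this range. Skewness destroys the normal approximation to the far tail of a single $t$-statistic once $\log(d)$ reaches $n^{1/3}$, and the bootstrap extends the range to $n^{1/2}$ \citep{JSW03,FHY07,LS14}. All of these limits belong to particular procedures, which raises the following question.
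\begin{quote}
\emph{How large can $d$ be if the correlations are restricted and the statistic may be chosen freely?}
\end{quote}

We restrict only the largest eigenvalue, $\lambda_{\max}(\Sigma_0)\leq s$. The matrix may be singular, and uncorrelated coordinates may be arbitrarily dependent. Theorem~\ref{thm:nec} shows that, for $4\leq s\leq d$, every statistic needs
\begin{equation}\label{eq:barrier}
\log(d)\,\log^{2-2/m}(s)=o\big(n^{1-2/m}\big).
\end{equation}
For $s=d$ the restriction is void and \eqref{eq:barrier} is \eqref{eq:kock}. Theorem~\ref{thm:m4} shows that \eqref{eq:barrier} is sufficient for all $s$ when $m\leq4$.

Our main result is Theorem~\ref{thm:main}. For every $m>2$, the vector of signed roots of the coordinatewise empirical likelihood ratios of winsorized data is approximated by $\gamma_{\Sigma_0}$ if
\[
\log(ed)\log^{16}(es)=o(n^{1-2/m}).
\]
For bounded $s\geq4$ the exact barrier is therefore $\log(d)=o(n^{1-2/m})$. With twenty moments, for example, the exponent is $9/10$, against $9/29$ in \eqref{eq:kock}. We know of no earlier Gaussian approximation over hyperrectangles that holds on a moment class beyond $\log(d)=o(\sqrt n)$. A by-product is a Cram\'er-type theorem for empirical likelihood, which justifies normal calibration of $\exp(o(n^{1-2/m}))$ simultaneous tests under arbitrary dependence.

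The proof starts from the identity $\E\prod_i(1+\theta Y_i)=1$ for independent centered $Y_i$. It is exact, so no series of higher cumulants appears in the tail. It is also linear in each coordinate, so Bessel's inequality controls the mixed moments of all orders.

\section{The setting}
Fix $m>2$ and $0<b_1<b_2<\infty$. For $1\leq s\leq d$, let $\mc P_{d,s}$ consist of the mean-zero laws $P$ on $\R^d$ with
\[
\min_j\int x_j^2\,P(dx)\geq b_1^2,\qquad \max_j\int|x_j|^m\,P(dx)\leq b_2^m,\qquad \lambda_{\max}(\Sigma_0(P))\leq s.
\]
Both $d$ and $s$ may depend on $n$. The class $\mc P_{d,d}$ is the mean-zero class of \citet{Kock26}.

A possibly randomized statistic is a Markov kernel $\mathsf K_n$ from $(\R^d)^n$ to $\R^d$. It may depend on $n,d,s,b_1,b_2,m$, but not on $P$. Its law under $P^{\otimes n}$ is written $\mathsf K_nP^{\otimes n}$. For $\Gamma\in\{\Sigma,\Sigma_0\}$ put
\[
\Delta_{n,d,s}(\mathsf K_n,\Gamma)=\sup_{P\in\mc P_{d,s}}\sup_{H\in\mc H_d}\big|(\mathsf K_nP^{\otimes n})(H)-\gamma_{\Gamma(P)}(H)\big|.
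\]
We write $\varphi$ and $\bar\Phi$ for the standard normal density and upper tail function.

\section{Necessity of $\log(d)\log^{2-2/m}(s)/n^{1-2/m}\to0$}

\begin{theorem}\label{thm:nec}
Let $m>2$ and $4\leq s\leq d$. If \eqref{eq:barrier} fails, then for each $\Gamma\in\{\Sigma,\Sigma_0\}$,
\[
\limsup_{n\to\infty}\ \inf_{\mathsf K_n}\ \Delta_{n,d,s}(\mathsf K_n,\Gamma)>0 .
\]
\end{theorem}

Some lower bound on $s$ is needed here. For $s=1$ the target $\gamma_{\Sigma_0}$ is known, and a kernel can reproduce it without looking at the data.

\subsection{Sketch of proof of Theorem~\ref{thm:nec}}
We adapt the rare block perturbations of \citet{Kock26}. The coordinates form many uncorrelated clusters of $k^2\leq s$ near-duplicates, and each cluster has $k$ blocks. A block receives a spike with probability $p\asymp\log(k)/n$, and the moment bound lets the spikes have variance $v\asymp p^{1-2/m}$. The spike times are shared by all clusters, but the spike signs are not. Sharing the times prevents the statistician from locating a block with a raised spike rate. Independent signs keep $\lambda_{\max}(\Sigma_0)$ below $k^2$.

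Such a block moves the Gaussian maximum by about $\sqrt{v\log(k)}$, while the maximum fluctuates on the scale $1/\sqrt{\log(d)}$. Comparing the two gives \eqref{eq:barrier}. Appendix~\ref{app:nec} has the details.

\section{Sufficiency of $\log(d)\log^{2-2/m}(s)/n^{1-2/m}\to0$}
For $\tau>0$, let $Y_{i,j}=\max(-\tau,\min(X_{i,j},\tau))$ and define $T_n=T_n(\tau)\in\R^d$ by
\begin{equation}\label{eq:T}
T_{n,j}=\operatorname{sign}\Big(\sum_{i=1}^nY_{i,j}\Big)\Big(2\max_{|\lambda|\leq1/(2\tau)}\sum_{i=1}^n\log(1+\lambda Y_{i,j})\Big)^{1/2}.
\end{equation}
When the maximizer is interior, $T_{n,j}^2$ is the empirical likelihood ratio statistic of \citet{Owen88} for the hypothesis that $Y_{1,j}$ has mean zero. Each coordinate is computed separately, by one concave maximization, and no correlation is estimated. To first order, $T_{n,j}$ equals the self-normalized sum of the $Y_{i,j}$. If it is computed from $X_{i,j}-\mu_j$, it is nonincreasing in $\mu_j$, so inverting it gives confidence intervals.

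\subsection{The case $m\in(2,4]$}
\begin{theorem}\label{thm:m4}
Let $1\leq s\leq d$ and $\tau=(n/\log(es))^{1/m}$, and suppose that
\[
\log(ed)\log^{2-2/m}(es)=o(n^{1-2/m}).
\]
If $m\in(2,3]$, then $\Delta_{n,d,s}(T_n,\Sigma_0)\to0$. If $m\in(3,4]$, the same holds when $T_n$ is computed after multiplying the observations by independent random signs.
\end{theorem}
Together with Theorem~\ref{thm:nec}, this shows that for $m\leq4$ and $4\leq s\leq d$ a uniform approximation by $\gamma_{\Sigma_0}$ is possible if and only if \eqref{eq:barrier} holds. The random signs serve only to remove third moments. They are not used below.

\subsection{The case of general $m$}
\begin{theorem}\label{thm:main}
Let $m>2$, $1\leq s\leq d$ and $\tau=n^{1/m}$. If
\begin{equation}\label{eq:suff}
\log(ed)\log^{16}(es)=o\big(n^{1-2/m}\big),
\end{equation}
then $\Delta_{n,d,s}(T_n,\Sigma_0)\to0$.
\end{theorem}
This statistic does not depend on $s$, $b_1$ or $b_2$. For every $m>2$ and every bounded sequence $s\geq4$, Theorems~\ref{thm:nec} and~\ref{thm:main} give
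\[
\inf_{\mathsf K_n}\Delta_{n,d,s}(\mathsf K_n,\Sigma_0)\to0\qquad\text{if and only if}\qquad\log(d)=o\big(n^{1-2/m}\big).
\]
If $\log(s)=n^{o(1)}$, the necessary and the sufficient condition still have the same exponent on $n$. For $m>4$ and unbounded $s$, we do not close the gap between the powers $2-2/m$ and $16$ of $\log(s)$. We expect the former to be correct.

\begin{corollary}\label{cor:cramer}
Let $d=1$, $m>2$, $\tau=n^{1/m}$ and $0\leq x_n=o(n^{1/2-1/m})$. Then
\[
\sup_{P\in\mc P_{1,1}}\ \sup_{0\leq t\leq x_n}\Big|\frac{P^{\otimes n}(T_n>t)}{\bar\Phi(t)}-1\Big|\to0 ,
\]
and likewise for $-T_n$.
\end{corollary}
\begin{proof}
Take any sequence of $P$ and $t$, and let $q=P^{\otimes n}(T_n>t)$. Apply Theorem~\ref{thm:main} with $s=1$ to $N=\lceil1/\bar\Phi(t)\rceil$ independent coordinates with law $P$. This gives $(1-q)^N-(1-\bar\Phi(t))^N\to0$. The second term is bounded away from $0$ and $1$, so $q/\bar\Phi(t)\to1$.
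\end{proof}
For the $t$-statistic the corresponding range is $t=o(n^{1/6})$, however many moments exist. By the corollary, the Bonferroni test that compares $\max_j|T_{n,j}|$ with $\bar\Phi^{-1}(\alpha/(2d))$ has level $\alpha+o(1)$ on all of $\mc P_{d,d}$ whenever $\log(d)=o(n^{1-2/m})$. Error rates of empirical likelihood on the logarithmic scale were studied by \citet{Kit01}, and relative errors of parametric saddlepoint tests by \citet{RRY03}. The corollary gives the exact constant, uniformly over a moment class and without any smoothness of $P$.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses the $m$th moment only through \eqref{eq:tails} below. If $|X_{i,j}|\leq b_2$ and $\tau=\max(1,b_2)$, then \eqref{eq:tails} is trivial, and the conclusion holds when $\log(ed)\log^{16}(es)=o(n)$.
\end{remark}

\subsection{Sketch of proof of Theorem~\ref{thm:main}}
The event $T_{n,j}>t_j$ is nearly the event that $\prod_i(1+\theta_jY_{i,j})$ exceeds $e^{t_j^2/2}$, for a suitable deterministic $\theta_j$. This product is essentially a likelihood ratio. Such products are also the basis of tests by betting \citep{WR24}.

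Coordinates with small thresholds $t_j$ are few, and we keep them together as one block. Exceedances of large thresholds are rare and occur in clusters. We count each cluster once, as in \citet{OB87} and \citet{AGG89}, and expand the probability of no exceedance by inclusion and exclusion. A term involving $r$ clusters is evaluated by tilting with the $r$ corresponding products. Bessel's inequality shows that almost all $r$-tuples behave as if they were independent. What remains is a local limit problem at the center of the tilted law, where skewness is harmless.

\section{Conclusion}
The barrier for Gaussian approximation depends on the correlation matrix through $\log(\lambda_{\max})$. Condition \eqref{eq:barrier} is always necessary. It is sufficient for $m\leq4$, and for all $m$ when the spectrum is bounded. In the latter case winsorized empirical likelihood reaches $\log(d)=o(n^{1-2/m})$, so the limits $n^{1/3}$ and $n^{1/2}$ come from the choice of procedure and not from the data.

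\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:nec}}\label{app:nec}
Pass to a subsequence along which the ratio in \eqref{eq:barrier} is bounded away from zero. Then $d\to\infty$. Put $k=\lfloor\min(s^{1/2},d^{1/4},e^{\sqrt n})\rfloor\geq2$ and $d'=\lfloor d/k^2\rfloor$. Then $\log(d')\asymp\log(d)$ and, for some $\kappa>0$,
\begin{equation}\label{eq:kappa}
\log(d)\log^{2-2/m}(k)\geq\kappa\,n^{1-2/m}.
\end{equation}
Let $M_k$ be the maximum of $k$ independent standard normals. Fix an absolute constant $A\geq1$ with $\sqrt A\,\E M_k\geq4\sqrt{\log(k)}$ for all $k\geq2$. Let $p=c\log(k)/n$, where the constant $c\leq1/(4A^2)$ is chosen at the end. Note that $p\to0$.

\medskip\noindent\textbf{Step 1: The distributions.}
For $b\in\{0,\dots,k\}$, let $P_b$ be the law of the vector with coordinates
\[
X_{u,l,j}=b_1(V_u+hB_lR_{u,l,j}),\qquad u\leq d',\quad l,j\leq k .
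\]
The $V_u$ and $R_{u,l,j}$ are random signs. The $B_l$ are Bernoulli with mean $p$ for $l\neq b$ and mean $Ap$ for $l=b$. All these variables are independent. Any remaining coordinates are independent signs multiplied by $b_1$.

Coordinates with different $u$ are uncorrelated, so $\lambda_{\max}(\Sigma_0)\leq k^2\leq s$. By Minkowski's inequality, $P_b\in\mc P_{d,s}$ provided that
\begin{equation}\label{eq:amp}
h(Ap)^{1/m}\leq b_2/b_1-1 .
\end{equation}

\medskip\noindent\textbf{Step 2: Total variation.}
Let $L_b$ be the likelihood ratio of the $n\times k$ array of Bernoulli variables under $b\geq1$, relative to $b=0$. Under $b=0$ the $L_b$ are independent with mean one, and
\[
\E L_b^2=\Big(1+\frac{(A-1)^2p}{1-p}\Big)^n\leq k^{2A^2c}.
\]
By Cauchy--Schwarz and $2A^2c\leq1/2$,
\begin{equation}\label{eq:TV}
\mathsf{TV}\Big(P_0^{\otimes n},\frac1k\sum_{b=1}^kP_b^{\otimes n}\Big)\leq\frac12\Big(\frac{k^{2A^2c}-1}{k}\Big)^{1/2}\leq A\sqrt c .
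\end{equation}

\medskip\noindent\textbf{Step 3: Gaussian separation.}
Define $x$ by $d'\bar\Phi(x)=1$, and put $\chi=\varphi(x)/\bar\Phi(x)$. Then $x\leq\chi\asymp\sqrt{\log(d)}$. Let $v=ph^2$ and $\omega=\chi\sqrt{v\log(k)}$. By \eqref{eq:kappa}, we can choose $h$ satisfying \eqref{eq:amp} so that $\omega=\kappa'c^{1/2-1/m}$, with $\kappa'>0$ independent of $c$ and $n$.

Let $H$ be the set on which all cluster coordinates are at most $x$ if $\Gamma=\Sigma_0$, and at most $b_1x$ if $\Gamma=\Sigma$. Under the Gaussian the clusters are independent. Hence $\gamma_{\Gamma(P_b)}(H)=(1-q_b)^{d'}$, where
\[
q_b=\E\bar\Phi(x-W_b),\qquad W_b=\max_{l,j}(\eta_{l,j}-c_l).
\]
The $\eta_{l,j}$ are independent $\mathsf N(0,v_l)$, with $v_l=v$ for $l\neq b$ and $v_b=Av$. The constants $c_l$ equal $x(\sqrt{1+v_l}-1)$ if $\Gamma=\Sigma_0$ and $0$ if $\Gamma=\Sigma$, so $0\leq c_l\leq xv_l/2$. Since $-1\leq(\log\bar\Phi)''\leq0$,
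\[
\chi w-w^2/2\leq\log\big(d'\bar\Phi(x-w)\big)\leq\chi w .
\]
For $b=0$, Gaussian concentration gives
\[
\log(d'q_0)\leq\chi\,\E\max_{l,j}\eta_{l,j}+\chi^2v/2\leq2\omega+\omega^2 .
\]
For $b\geq1$, keep only block $b$. This bounds $W_b$ below by a variable $W'$ distributed as $\sqrt{Av}\,M_k-xAv/2$, and $\E W'^2\to0$. By Jensen's inequality,
\[
\log(d'q_b)\geq\chi\,\E W'-\E W'^2/2\geq4\omega-A\omega^2-o(1).
\]
If $\omega\leq1/(A+2)$, the two bounds differ by at least $\omega-o(1)$. So for an absolute $c_1>0$,
\[
\gamma_{\Gamma(P_0)}(H)-\max_{b\geq1}\gamma_{\Gamma(P_b)}(H)\geq c_1\omega-o(1).
\]

\medskip\noindent\textbf{Step 4: Conclusion.}
Kernels do not increase total variation. By \eqref{eq:TV} and the triangle inequality, every $\mathsf K_n$ satisfies $2\Delta_{n,d,s}(\mathsf K_n,\Gamma)\geq c_1\omega-A\sqrt c-o(1)$. Since $\omega=\kappa'c^{1/2-1/m}$, the constant $c_1\omega-A\sqrt c$ is positive for small $c$.\qed

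\section{Auxiliary results for Theorems~\ref{thm:m4} and~\ref{thm:main}}

\subsection{Notation}
Put $\ell=\log(es)$. The growth conditions are little-$o$ conditions. We can therefore choose $L$ with $\log(ed)=o(L)$ such that
\[
\vt:=\tau\sqrt{L/n}
\]
satisfies $\ell\vt\to0$ in Theorem~\ref{thm:m4} and $\ell^8\vt\to0$ in Theorem~\ref{thm:main}. We take $n$ large, so that $\tau\geq1$ and $L/n\leq\vt^2$. Constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $b_1,b_2,m$ and on the fixed numbers $\eta$ and $R$ introduced below. All $o(\cdot)$ terms are uniform in the coordinates.

We argue along an arbitrary sequence of laws $P$ and write $T=T_n$. The statistic is odd. Passing to $(X_i,-X_i)$ thus reduces hyperrectangles to orthants $\{T\leq t\}$, at the cost of doubling $d$ and $s$.

Rescale the coordinates to unit variance. This leaves $T_j$ unchanged if $\tau$ is replaced by a level $\tau_j\asymp\tau$. From now on $X_j$ and $Y_j$ denote the $j$th coordinate of a generic observation and its winsorized version, $\rho_{jk}=\E X_jX_k$, and $Z\sim\gamma_{\Sigma_0}$. Since $n\tau^{-m}\leq\ell$,
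\begin{equation}\label{eq:tails}
|Y_j|\leq\tau_j,\qquad n\E|X_j-Y_j|\lesssim\ell\tau,\qquad n\E(X_j-Y_j)^2\lesssim\ell\tau^2 .
\end{equation}
It follows that $n|\E Y_j|\lesssim\ell\tau$ and $n|\E Y_jY_k-\rho_{jk}|\lesssim\ell\tau^2$.

For thresholds $t_j\leq\sqrt L$ put $a_j=\max(t_j,1)$ and $p_j=\bar\Phi(t_j)$. Let $\fh(y)=(1+y)\log(1+y)-y$.
\begin{itemize}
\item If $t_j\geq1$, define $\theta_j>0$ by $n\E\fh(\theta_jY_j)=t_j^2/2$. Put $y_j=\theta_jY_j$, $\delta_j=\log(1+y_j)$ and $z_j=\sum_i\delta_{i,j}-t_j^2/2$.
\item If $t_j<1$, put $\theta_j=n^{-1/2}$, $\delta_j=y_j=\theta_jY_j$ and $z_j=\sum_i\delta_{i,j}-t_j$.
\end{itemize}
Here $\delta_{i,j}$ is $\delta_j$ evaluated at the $i$th observation. Since $\fh(y)=y^2(1+O(|y|))/2$, we have
\begin{equation}\label{eq:theta}
\sqrt n\,\theta_j=a_j(1+O(\vt)),\qquad|y_j|\lesssim\vt,\qquad n|\E y_j|\lesssim\ell\vt .
\end{equation}
The Gaussian counterpart of $z_j$ is $z_j^G=a_j(Z_j-t_j)$. For $t_j\geq1$ we use $p_j\asymp e^{-t_j^2/2}/t_j$. Finally, let $\mc E(x)=\exp(-\|x\|_1/2)$.

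\subsection{One coordinate at a time}
\begin{lemma}\label{lem:esseen}
Let $r$ be fixed, and let $(h_i,\xi_i)$ be i.i.d.\ copies of $(h,\xi)$ in $\R^r\times\R$. Suppose that $\|h\|_\infty\lesssim\vt$, $|\xi|\leq1$ and $n\operatorname{Cov}(h)\succeq c\operatorname{diag}(t_1^2,\dots,t_r^2)$. Then, for all $x\in\R^r$,
\[
\E\Big[e^{\sum_i\xi_i}\,\mc E\Big(x+\sum_ih_i\Big)\Big]\lesssim\frac{(\E e^\xi)^n}{t_1\cdots t_r}.
\]
\end{lemma}
\begin{proof}
A change of measure with density $e^\xi/\E e^\xi$ alters variances by a bounded factor, so we may take $\xi=0$. For $\omega\in[-1,1]^r$ and an independent copy $h'$ of $h$,
\[
|\E e^{\mathrm i\omega'h}|^2=\E\cos(\omega'(h-h'))\leq1-c\operatorname{Var}(\omega'h).
\]
The characteristic function of $\sum_ih_i$ is thus at most $\exp(-c\sum_a\omega_a^2t_a^2)$ in modulus. Esseen's inequality \citep{Ess66} bounds the probability of any unit cube by $C_r$ times the integral of this modulus over $[-1,1]^r$. Sum over unit cubes.
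\end{proof}

\begin{lemma}\label{lem:marg}
Let $t_j\leq\sqrt L$, $\eps\to0$ and $\eps^2\geq\ell\vt$.
\begin{enumerate}
\item[(a)] $\E\min(e^{2z_j},1)\lesssim p_j$, and the same holds for $z_j^G$.
\item[(b)] $\P(T_j>t_j,\ z_j\leq-\eps)+\P(T_j\leq t_j,\ z_j>\eps)\lesssim p_je^{-c\eps/\vt}$.
\end{enumerate}
In particular, $\P(T_j>t_j)\lesssim p_j$.
\end{lemma}
\begin{proof}
Drop the index $j$.

(a) This is trivial for $t<1$. Otherwise use $\min(e^{2z},1)\leq e^z\mc E(z)$ and Lemma~\ref{lem:esseen} with $h=\xi=\delta$, noting that $(1+\E y)^n\lesssim1$. The Gaussian case is a direct computation.

(b) Let $f(\lambda)=\sum_i\log(1+\lambda Y_i)$, $S=n^{-1/2}\sum_iY_i$ and $V=n^{-1}\sum_iY_i^2$.

\emph{The case $t<1$.} Put $A=c'\eps/\vt$. By Bernstein's inequality, $|S|\lesssim\sqrt A$ and $|V-1|\lesssim\sqrt A\,\tau/\sqrt n$ outside an event of probability $4e^{-A}$. We have $f(\lambda)=\lambda\sqrt nS-\lambda^2nV(1+O(|\lambda|\tau))/2$, so the maximizer is $O(|S|/\sqrt n)$ and
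\[
T=SV^{-1/2}\big(1+O(|S|\tau/\sqrt n)\big).
\]
Hence $|T-S|\lesssim A\vt$, which is below $\eps$ for small $c'$.

\emph{The case $t\geq1$.} If $z>0$, then $f(\theta)>t^2/2$ and so $T>t$. It remains to bound $\P(T>t,\ z\leq-\eps)$. By Bernstein's inequality we may assume $1/2\leq V\leq2$. The exception has probability at most $2e^{-cn/\tau^2}=2e^{-cL/\vt^2}$, which is within the claimed bound.

Put $\fg(y)=\log(1+y)-y/(1+y)$ and
\[
W(\lambda)=f(\lambda)-\lambda f'(\lambda)=\sum_i\fg(\lambda Y_i).
\]
For $|y|\leq1/2$, each of $\fg(y)$, $y\fg'(y)$, $\fh(y)$ and $y\fh'(y)$ is $\asymp y^2$. So $W$ is increasing for $\lambda\geq0$, and there is a unique $\lambda_*>0$ with $W(\lambda_*)=t^2/2$. Moreover $\lambda_*\asymp\theta$.

Suppose that $T>t$. Then $f'(\lambda_*)>0$. Otherwise the maximizer $\hat\lambda$ would lie in $(0,\lambda_*]$, and $f(\hat\lambda)=W(\hat\lambda)\leq t^2/2$. The tangent to $f$ at $\lambda_*$ is $t^2/2+\lambda f'(\lambda_*)$, and $|f''|\lesssim n$. Therefore
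\begin{equation}\label{eq:tangent}
f(\lambda)\geq t^2/2-Cn(\lambda-\lambda_*)^2\qquad\text{for }0\leq\lambda\leq1/(2\tau_j).
\end{equation}
Let $\kappa=\tau/\sqrt n$ and $\lambda_k=\theta e^{k\kappa}$ for $k\in\mathbb Z$, and let $E_k$ be the event that $T>t$ and $\lambda_k\leq\lambda_*<\lambda_{k+1}$. Note that $t\kappa\leq\vt$. By \eqref{eq:tangent} at $\lambda=\theta$, the event $z\leq-\eps$ meets $E_k$ only if $c\sqrt\eps/\vt\leq|k|\leq C/\kappa$.

Fix such a $k$, and put $\mu_k=n\E\fh(\lambda_kY)$ and $\varsigma=-\operatorname{sign}(k)$. On $E_k$ we have $f(\lambda_k)\geq t^2/2-1$ by \eqref{eq:tangent}, and $|W(\lambda_k)-t^2/2|\lesssim\kappa t^2$. Also $\varsigma(t^2/2-\mu_k)\geq c|k|\kappa t^2$. As $|k|\to\infty$, it follows that on $E_k$
\[
\varsigma(W(\lambda_k)-\mu_k)\geq c|k|\kappa t^2/2 .
\]
Take $\omega=c'|k|/(\kappa t^2)$ and $\xi=\log(1+\lambda_kY)+\varsigma\omega\fg(\lambda_kY)$. For small $c'$ we have $|\xi|\leq1$. Since $(1+y)\fg(y)=\fh(y)$ and $n\E\fg(\lambda_kY)^2\lesssim t^4\kappa^2$,
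\[
n(\E e^\xi-1)\leq C+\varsigma\omega\mu_k+Cc'^2k^2 .
\]
Now use $\mathbf 1\{x\geq-1\}\lesssim e^x\mc E(x)$ with $x=f(\lambda_k)-t^2/2$, and apply Lemma~\ref{lem:esseen}. This gives
\[
\P(E_k)\lesssim t^{-1}e^{-t^2/2}\exp\big(Cc'^2k^2-cc'k^2/2\big).
\]
For small $c'$, the sum over the admissible $k$ is $\lesssim p\,e^{-c\eps/\vt^2}$.
\end{proof}

\subsection{Reduction to smooth functions}
Call the thresholds \emph{regular} if $-C\leq t_j\leq\sqrt L$ for all $j$ and $\sum_jp_j\lesssim s$. Any subset of regular thresholds is regular.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(a)] It suffices to prove that $\P(T\leq t)-\P(Z\leq t)\to0$ for regular thresholds.
\item[(b)] Let $t$ be regular. Suppose that $\eps\to0$, $\eps^2\geq\ell\vt$ and $\beta\eps/\ell\to\infty$, and put $M(x)=\beta^{-1}\log\sum_je^{\beta x_j}$. For $|u|\leq1$, let $F_u:\R^d\to[0,1]$ satisfy $F_u=1-o(1)$ on $\{M\leq u-\eps\}$ and $F_u=o(1)$ on $\{\max_jx_j\geq u+\eps\}$. If $\E F_u(z)-\E F_u(z^G)\to0$ uniformly in $u$, then $\P(T\leq t)-\P(Z\leq t)\to0$.
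\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $\eta\in(0,1)$. If $\P(Z\leq t)<\eta$, raise the thresholds until this probability equals $\eta$. By monotonicity, convergence for the raised thresholds bounds the original error by $\eta+o(1)$. So assume $\P(Z\leq t)\geq\eta$, which gives $t_j\geq-C$. Coordinates with $t_j>\sqrt L$ can be deleted. By Lemma~\ref{lem:marg} this costs $O(d\bar\Phi(\sqrt L))=o(1)$.

Let $N=\sum_j\mathbf 1\{Z_j>t_j\}$. By Schur's product theorem, all entrywise powers of $\Sigma_0$ have largest eigenvalue at most $\lambda_{\max}(\Sigma_0)$. Expanding the indicators in Hermite polynomials gives $\operatorname{Var}(N)\lesssim s\sum_jp_j$. Chebyshev's inequality then yields $\eta\leq\P(N=0)\lesssim s/\sum_jp_j$.

(b) We first show that
\begin{equation}\label{eq:anti}
\P\big(|\max_jz_j^G|\leq x\big)\lesssim x\qquad\text{for }0<x\leq1 ,
\end{equation}
by Nazarov's argument \citep[see][]{CCK17}. By approximation we may take $\Sigma_0$ nonsingular. For $t'\in\R^d$, the events
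\[
\{Z_j>t'_j,\ \ Z_k-t_k'\leq\rho_{jk}(Z_j-t'_j)\text{ for all }k\neq j\}
\]
are disjoint. The $j$th has probability $\partial_j\P(Z\leq t')\,\bar\Phi(t_j')/\varphi(t_j')$. Since $\varphi(x)/\bar\Phi(x)\leq1+x^+$, we get $\sum_j\partial_j\P(Z\leq t')/(1+t_j'^+)\leq1$. Integrating along $t_j'=t_j+w/a_j$, $|w|\leq x$, gives \eqref{eq:anti}.

Next, for $|u|\leq1$, Markov's inequality and Lemma~\ref{lem:marg}(a) give
\[
\P\big(\max_jz_j\leq u,\ M(z)>u+\eps\big)\lesssim e^{-\beta\eps}\sum_jp_j=o(1),
\]
and likewise for $z^G$. Because $\eps/\vt\gg\ell$, the exceptional events in Lemma~\ref{lem:marg}(b) have total probability $o(1)$. Thus, up to $o(1)$ at each step,
\[
\P(T\leq t)\leq\P(\max_jz_j\leq\eps)\leq\E F_{3\eps}(z)=\E F_{3\eps}(z^G)\leq\P(\max_jz^G_j\leq4\eps),
\]
\[
\P(T\leq t)\geq\P(\max_jz_j\leq-\eps)\geq\E F_{-2\eps}(z)=\E F_{-2\eps}(z^G)\geq\P(\max_jz^G_j\leq-4\eps).
\]
Now apply \eqref{eq:anti}.
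\end{proof}

\subsection{Interpolation}
We use a simple version of the dropout path of \citet{AL26}. Let $h_1,\dots,h_n$ be i.i.d.\ copies of a centered vector $h$ with values in a symmetric box $\mc S$. Let $V\sim\mathsf N(0,\mathsf C)$ with $\mathsf C=n\operatorname{Cov}(h)$, and let $\zeta_i$ be Bernoulli with mean $1-v$, all independent. Put
\[
x'(v)=x_0+\sum_i\zeta_ih_i,\qquad x(v)=x'(v)+\sqrt v\,V,\qquad0\leq v\leq1 .
\]
For a smooth $\Psi$ with bounded derivatives, let $\Psi_v=\E\Psi(\cdot+\sqrt v\,V)$ and
\[
\mc D_{p_1\dots p_k}(v)=\E\sup_{w\in2\mc S}\big|\partial_{p_1}\cdots\partial_{p_k}\Psi_v(x'(v)+w)\big|.
\]
Below, $h_p$ denotes the $p$th coordinate of $h$.

\begin{lemma}\label{lem:path}
Up to an absolute constant, $|\frac{d}{dv}\E\Psi(x(v))|$ is bounded by each of
\[
\sum_{p,q,r}n\big(\E|h_p|^3\,\E|h_q|^3\,\E|h_r|^3\big)^{1/3}\mc D_{pqr}
\]
and
\[
\sum_{p,q,r}n|\E h_ph_qh_r|\,\mc D_{pqr}+n\max_p\E h_p^4\sum_{p,q,r,r'}\mc D_{pqrr'} .
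\]
\end{lemma}
\begin{proof}
Let $x^-$ be $x'(v)$ with the first summand removed, and write $h$ for that observation's increment. The derivative equals
\[
-n\E\big[\Psi_v(x^-+h)-\Psi_v(x^-)\big]+\tfrac12\sum_{p,q}\mathsf C_{pq}\E\,\partial_p\partial_q\Psi_v(x^-+\zeta_1h).
\]
Expand around $x^-$, to order three or four. Terms linear in $h$ have mean zero, and the second derivatives cancel. The remainders are bounded by H\"older's inequality and the independence of $h$ and $x^-$.
\end{proof}

We also use the standard formula for Gaussian vectors $x$ whose mean $\mu$ and covariance $\mathsf C$ move along a line segment. The derivative of $\E\Psi(x)$ along the segment is
\begin{equation}\label{eq:gaussint}
\sum_p\dot\mu_p\,\E\partial_p\Psi(x)+\tfrac12\sum_{p,q}\dot{\mathsf C}_{pq}\,\E\partial_p\partial_q\Psi(x).
\end{equation}

\section{Proof of Theorem~\ref{thm:m4}}
Random signs preserve the class $\mc P_{d,s}$ and the matrix $\Sigma_0$. So we may assume that either $m\leq3$, or $m\leq4$ and $P$ is symmetric.

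Here $n\tau^{-m}=\ell$, so $n\E|y_j|^k\lesssim\ell(\theta_j\tau)^k$ for $k\geq m$. Under symmetry the third moments vanish. In both cases,
\[
n|\E y_jy_ky_l|\lesssim\ell\,\theta_j\theta_k\theta_l\tau^3,\qquad n\E y_j^4\lesssim\ell(\theta_j\tau)^4 .
\]
Since $2\fh(y)=y^2-y^3/3+O(y^4)$, this gives $n\theta_j^2=a_j^2(1+O(\ell\tau^2/n))$. Moreover $n|\E\delta_j|\lesssim L$ and $L^2/n\leq\tau^{4-m}L^2/n=\ell\vt^4$. Expand the logarithm in $\delta_j$, and put $h_j=\delta_j-\E\delta_j$. We obtain
\begin{gather*}
|\E z_j-\E z_j^G|\lesssim\ell\vt,\qquad|n\E h_jh_k-a_ja_k\rho_{jk}|\lesssim\ell\vt^2,\\
n|\E h_jh_kh_l|\lesssim\ell\vt^3,\qquad n\E h_j^4\lesssim\ell\vt^4 .
\end{gather*}

Take $\eps=(\ell\vt)^{1/3}$ and $\beta=\ell/\eps^2$, so that $\beta\vt=\eps\to0$. Let $F_u(x)=\chi((M(x)-u)/\eps)$, where $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. This is the smoothing of \citet{CCK13}. The derivatives of $M$ are polynomials in the weights $e^{\beta x_j}/\sum_ke^{\beta x_k}$. These weights sum to one and change by a bounded factor under shifts of size $O(\vt)$. Hence, for $k\leq4$,
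\[
\sum_{j_1,\dots,j_k}\ \sup_{\|w\|_\infty\leq C\vt}|\partial_{j_1}\cdots\partial_{j_k}F_u(x+w)|\lesssim\beta^{k-1}/\eps .
\]
The second bound in Lemma~\ref{lem:path}, followed by \eqref{eq:gaussint}, gives
\[
|\E F_u(z)-\E F_u(z^G)|\lesssim\eps^{-1}\sum_{k=1}^4\beta^{k-1}\ell\vt^k\lesssim\eps^2 .
\]
Lemma~\ref{lem:reduce} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:main}}
We first treat thresholds that have a gap.

\begin{proposition}\label{prop:gap}
Let $K$ satisfy $\ell=o(K)$ and $K^8\vt\to0$. Suppose that the thresholds are regular, and that each coordinate is either \emph{low}, with $a_j^2=o(K)$ uniformly, or \emph{high}, with $t_j>\sqrt K$. Then $\P(T\leq t)-\P(Z\leq t)\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}(a), let $t$ be regular. Choose integers $Q\to\infty$ so slowly that $(\ell Q^{Q+2})^8\vt\to0$, and put $J_k=\{j:a_j^2\leq\ell Q^k\}$. For a set $J$ of coordinates write $\P_T(J)=\P(T_j\leq t_j\text{ for all }j\in J)$, and define $\P_Z(J)$ in the same way. For some $k\in\{1,\dots,Q\}$ we have $\P_Z(J_k)-\P_Z(J_{k+1})\leq1/Q$.

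Proposition~\ref{prop:gap} applies to $J_k$ and to $J_{k+1}$ with $K=\ell Q^{k+2}$. It applies to $J=J_k\cup J_{k+1}^c$ with $K=\ell Q^{k+1}$. Finally,
\[
0\leq\P_T(J)-\P(T\leq t)\leq\P_T(J_k)-\P_T(J_{k+1})=o(1),
\]
and the same holds for $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We use Lemma~\ref{lem:reduce}(b) with $\beta=K$, $\eps^2=\max(\ell/K,\ell\vt)$ and
\[
F(x)=F_u(x)=\prod_j\psi(x_j),\qquad\psi(x)=\frac1{1+e^{K(x-u)}} .
\]
Logistic smoothing of this kind also appears in \citet{CCKK26}. All estimates below are uniform in $|u|\leq1$. Note that
\begin{equation}\label{eq:psi}
1-\psi(x)\lesssim e^{x-|x|}\qquad\text{and}\qquad1-\psi(x)\lesssim e^{x/4}.
\end{equation}

Let $J_0$ be the set of low coordinates. Regularity shows that $s$, $\sum_jp_j$ and $|J_0|$ are all at most $e^{o(K)}$. Order the high coordinates so that the thresholds are nondecreasing; the relations $<$ and $>$ between indices refer to this order. For a set $B$ of high coordinates, $j>B$ means that $j$ is high and follows all elements of $B$. Put $p_B=\prod_{b\in B}p_b$. Fix an integer $R\geq1$. The sets $B$ below have at most $R$ elements.

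\medskip\noindent\textbf{Step 1: Geometry of the increments.}
For functions of one observation let $\ip fg=n\E fg$, with norm $\|\cdot\|$. Put $\bar\delta_j=a_jX_j/\sqrt n$, so that $\ip{\bar\delta_j}{\bar\delta_k}=\operatorname{Cov}(z_j^G,z_k^G)$. Let $D_{jk}=\|\bar\delta_k-\bar\delta_j\|$. By \eqref{eq:tails} and \eqref{eq:theta},
\begin{equation}\label{eq:single}
\|y_j-\theta_jX_j\|\lesssim\sqrt\ell\,\vt,\qquad n\E|y_j-\theta_jX_j|\lesssim\ell\vt,\qquad\|\delta_j-\bar\delta_j\|\lesssim\vt(a_j+\sqrt\ell).
\end{equation}
Differences are approximated more precisely. For high $j<k$,
\begin{equation}\label{eq:diff}
\|(\delta_k-\delta_j)-(\bar\delta_k-\bar\delta_j)\|\lesssim\vt(\sqrt\ell+D_{jk}).
\end{equation}

To see this, put $U=\sqrt\ell+\|y_k-y_j\|$, $e_j=\theta_jX_j$ and $\nu_j=t_j^2-\|e_j\|^2$. Then $\|e_k-e_j\|\lesssim U$ and $\|(\delta_k-\delta_j)-(e_k-e_j)\|\lesssim\vt U$. Moreover,
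\[
\nu_j=n\E[2\fh(y_j)-y_j^2]+O(\ell\vt^2),
\]
and the derivative of $2\fh(y)-y^2$ is $O(\vt|y|)$ in the relevant range. So $|\nu_j|\lesssim\vt t_j^2$ and $|\nu_k-\nu_j|\lesssim\vt t_kU$. Now $\bar\delta_j=(1+r_j)e_j$ with $r_j=(1+\nu_j/\|e_j\|^2)^{1/2}-1$. Hence $|r_j|\lesssim\vt$ and $|r_k-r_j|\lesssim\vt U/t_k$, which gives $\|r_ke_k-r_je_j\|\lesssim\vt U$. The left side of \eqref{eq:diff} is therefore $O(\vt U)$. Finally $U\lesssim\sqrt\ell+\|\delta_k-\delta_j\|\lesssim\sqrt\ell+D_{jk}+\vt U$, and \eqref{eq:diff} follows.

We also need means under the weight $1+y_j=e^{\delta_j}$. The definition of $\theta_j$ gives
\begin{equation}\label{eq:mean1}
\ip{\delta_j}{1+y_j}=t_j^2/2+O(\ell\vt).
\end{equation}
For $f=\delta_k-\delta_j$ we have $(1+y_j)(e^f-1)=y_k-y_j$. Expanding $e^f$ and using \eqref{eq:theta} and \eqref{eq:diff},
\begin{equation}\label{eq:mean2}
\ip{\delta_k-\delta_j}{1+y_j}=-D_{jk}^2/2+O\big(\vt(K+D_{jk}^2)\big).
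\end{equation}

\medskip\noindent\textbf{Step 2: Neighborhoods and good sets.}
Since $\lambda_{\max}(\Sigma_0)\lesssim s$, Bessel's inequality takes the form
\begin{equation}\label{eq:bessel}
\sum_i\ip{X_i/\sqrt n}f^2\lesssim s\|f\|^2 ,
\end{equation}
where $i$ ranges over the coordinates. For a high coordinate $a$ define
\[
N(a)=\{k>a:D_{ak}^2\leq K/4\},\qquad N[a]=N(a)\cup\{a\},\qquad W(a)=\{k>a:|\rho_{ak}|>1/(4R)\}.
\]
If $k\in N(a)$, then $\rho_{ak}\geq1/2$ and $t_k\leq2t_a$. So $N(a)\subseteq W(a)$. By \eqref{eq:bessel}, $|W(a)|\lesssim s$, and each coordinate lies in $O(s)$ of the sets $N[a]$. Put
\begin{gather*}
\mc F_0=\{\delta_j:j\in J_0\},\qquad\mc F_a=\{y_a,\delta_a\}\cup\{\delta_k-\delta_a:k\in W(a)\},\\
w_S=\prod_{c\in S}(1+y_c).
\end{gather*}
Say that $b\in B$ \emph{passes in} $B$ if
\begin{equation}\label{eq:pass}
|\ip{X_i/\sqrt n}{fw_S}|\leq t_b^{-14}\|f\|
\end{equation}
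for all $i\in N[b]$, all $S\subseteq B\setminus\{b\}$ and all $f\in\mc F_0\cup\bigcup_{a\in B\setminus\{b\}}\mc F_a$. By \eqref{eq:single}, it then holds for these $S$ and $f$ that
\begin{equation}\label{eq:pass2}
|\ip{y_b}{fw_S}|\lesssim t_b^{-13}\|f\|+\ell\vt^2 .
\end{equation}
Call $B$ \emph{good} if all its elements pass in $B$. Call it \emph{forward good} if each $b\in B$ passes in $\{a\in B:a\leq b\}$. Subsets of good sets are good, and good sets are forward good. If $B$ is good, the sets $N[b]$, $b\in B$, are disjoint. Indeed, $i\in N[a]\cap N[b]$ would violate \eqref{eq:pass} with $f=y_a$ and $S=\emptyset$.

Fix a set $B'$ and a constant $c>0$. At most $e^{o(K)}$ pairs $(f,S)$ occur in \eqref{eq:pass} when $B=B'\cup\{b\}$, and they do not depend on $b$. Bound the indicator of each violation by $t_b^{28}\ip{X_i/\sqrt n}{fw_S}^2/\|f\|^2$ and apply \eqref{eq:bessel}. This gives
\begin{equation}\label{eq:count}
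\sum_{b\notin B':\ b\text{ fails in }B'\cup\{b\}}e^{-ct_b^2}\leq e^{o(K)}\sup_{t>\sqrt K}t^{28}e^{-ct^2}\leq e^{-cK/2}.
\end{equation}
Summing over $B'$ with weights $p_{B'}$ shows that
\begin{equation}\label{eq:notgood}
\sum_{B\text{ not good}}p_B\to0 .
\end{equation}

\medskip\noindent\textbf{Step 3: Upper bounds for joint exceedances.}
Let $B$ be forward good, and write $w_{<b}=w_{\{a\in B:a<b\}}$. Telescoping twice,
\[
w_B-1=\sum_{b\in B}y_b+\sum_{c<b}y_by_cw_{<c},
\]
where $b$ and $c$ range over $B$. By \eqref{eq:theta}, \eqref{eq:pass2} and $\|y_c\|\lesssim t_b$,
\begin{equation}\label{eq:norm}
n(\E w_B-1)=o(1).
\end{equation}
By \eqref{eq:single} and \eqref{eq:pass}, the covariance matrix of $(\sqrt n\,\delta_b/t_b)_{b\in B}$ is $I+o(1)$. So Lemma~\ref{lem:esseen} applies to $h=(\delta_b)_{b\in B}$. Put $\Pi_B=\prod_{b\in B}(1-\psi(z_b))$. Taking $\xi=\log(w_B)$ and using \eqref{eq:psi} gives
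\begin{equation}\label{eq:upper}
\E\Pi_B\lesssim p_B .
\end{equation}

Now let $B$ be good with $|B|<R$, and let $j>B$. We claim that
\begin{equation}\label{eq:extra}
\E\Pi_{B\cup\{j\}}\lesssim
\begin{cases}
p_Be^{-K/64}&\text{if }j\in W(a)\setminus N(a)\text{ for some }a\in B,\\
p_Be^{-t_j^2/64}&\text{if }j\notin\bigcup_{a\in B}W(a).
\end{cases}
\end{equation}
Let $f=\delta_j-\delta_a$ in the first case and $f=\delta_j$ in the second. Let $\Sigma f$ be the sum of $f$ over the sample. In the first case $z_j-z_a\leq\Sigma f$, and in the second $z_j=\Sigma f-t_j^2/2$. We apply \eqref{eq:psi} and Lemma~\ref{lem:esseen} with $\xi=\log(w_B)+f/4$. In the first case the factor $e^{z_a/4}$ is absorbed, because $e^{z_a/4-|z_a|}\leq e^{-|z_a|/2}$. By \eqref{eq:norm},
\[
n(\E e^\xi-1)=o(1)+\tfrac14\ip f{w_B}+\tfrac1{32}\|f\|^2(1+o(1)).
\]

In the first case, telescope around $a$:
\begin{equation}\label{eq:tele}
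w_B=(1+y_a)+\sum_{b\in B\setminus\{a\}}y_bw_{S_b},\qquad S_b=\{a\}\cup\{c\in B:c<b\}.
\end{equation}
Since $f\in\mc F_a$ and $D_{aj}^2>K/4$, \eqref{eq:mean2} and \eqref{eq:pass2} give $\ip f{w_B}=-(1/2+o(1))D_{aj}^2$. By \eqref{eq:diff}, $\|f\|^2=(1+o(1))D_{aj}^2$. So $n(\E e^\xi-1)\leq-D_{aj}^2/16\leq-K/64$.

In the second case $\E\delta_j\leq\E y_j$, and therefore
\[
\ip f{w_B}\leq\sum_{b\in B}|\rho_{bj}|t_bt_j+o(t_j^2)\leq t_j^2/4+o(t_j^2).
\]
The total exponent is at most $(-\frac18+\frac1{16}+\frac1{32}+o(1))t_j^2$. This proves \eqref{eq:extra}.

\medskip\noindent\textbf{Step 4: Factorization for good sets.}
Define
\[
G(x)=\prod_{j\in J_0}\psi(x_j),\qquad A_b(x)=(1-\psi(x_b))\prod_{k\in N(b)}\psi(x_k),
\]
and put $g=\E G(z^G)$ and $\pi_b=\E A_b(z^G)$. By Lemma~\ref{lem:marg}(a), $\pi_b\lesssim p_b$. We show that, for every good $B$ including $B=\emptyset$,
\begin{equation}\label{eq:factor}
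\E\Big[G(z)\prod_{b\in B}A_b(z)\Big]=(1+o(1))\,g\prod_{b\in B}\pi_b+O\big(p_Be^{-K/2}\big).
\end{equation}

\emph{Change of measure.} Let $\Psi(z)=G(z)\prod_{b\in B}e^{-z_b}A_b(z)$. Let $\tilde\E$ denote expectation when each observation has density $w_B/\E w_B$ with respect to $P$. By \eqref{eq:norm}, the left side of \eqref{eq:factor} equals
\[
(1+o(1))\,e^{-\sum_{b\in B}t_b^2/2}\,\tilde\E\Psi(z).
\]
Let $z^*$ be Gaussian with independent blocks $J_0$ and $N[b]$, $b\in B$. The block $J_0$ is distributed as in $z^G$. The block $N[b]$ is distributed as in $z^G$ under the density $e^{t_bZ_b-t_b^2/2}$. Then
\[
g\prod_{b\in B}\pi_b=e^{-\sum_{b\in B}t_b^2/2}\,\E\Psi(z^*).
\]
With $\varrho=e^{-K/2}/\prod_{b\in B}t_b$, it therefore suffices to prove
\begin{equation}\label{eq:local}
\tilde\E\Psi(z)=(1+o(1))\,\E\Psi(z^*)+O(\varrho).
\end{equation}

\emph{New coordinates.} Put $x_b=z_b/t_b$ for $b\in B$, $x_k=z_k-z_b$ for $k\in N(b)$, and $x_j=z_j$ for $j\in J_0$. Call the coordinates in $B$ \emph{fast} and the others \emph{slow}. Define $x^*$ from $z^*$ in the same way, and regard $\Psi$ as a function of $x$.

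Under the tilt, $x$ is a constant plus a sum of i.i.d.\ centered increments $h$. Fast increments are $O(\vt/\sqrt L)$, with $n\tilde\E h_b^2=1+o(1)$. Slow increments are $O(\vt)$, with $n\tilde\E h_p^2\lesssim K$. Furthermore,
\begin{equation}\label{eq:moments}
\text{the means and covariances of $x$ and $x^*$ differ entrywise by }O(K\vt+K^{-6}).
\end{equation}

For the means, note that $\E x_b^*=0$ and $\E x_k^*=-D_{bk}^2/2-(t_k^2-t_b^2)/2$ for $k\in N(b)$. By \eqref{eq:mean1} and \eqref{eq:mean2}, the weight $1+y_b$ produces these values up to $O(K\vt)$. For $j\in J_0$, the untilted mean of $z_j$ is $\E z_j^G+O(K\vt)$. The other terms of $w_B$ contribute $O(K^{-6}+\ell\vt^2)$, by \eqref{eq:pass2} and a telescoping sum as in \eqref{eq:tele}. The division by $\E w_B$ is negligible by \eqref{eq:norm}.

For the covariances, the tilt has density $1+O(\vt)$, so tilting and centering change each entry by $O(K\vt)$. By \eqref{eq:single} and \eqref{eq:diff}, replacing $\delta$ by $\bar\delta$ also costs $O(K\vt)$. Within a block this yields the covariance of $x^*$. Between blocks, \eqref{eq:pass} bounds the entry by $O(K^{-13/2}\sqrt K)$. This proves \eqref{eq:moments}.

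\emph{Derivatives of $\Psi$.} In the variables $z$, the function $\Psi$ is a product of one-dimensional factors. For $k=1,2,3$, the $k$th derivative of the logarithm of a factor is $O(K^k)$ if its index is in $B$, and $O(K^k(1-\psi(z_p)))$ if its index $p$ is slow. Put $\Theta=1+\sum_{p\text{ slow}}(1-\psi(z_p))$ and $z_B=(z_b)_{b\in B}$. By \eqref{eq:psi}, $\Psi\lesssim e^{-\Theta}\mc E(z_B)$. A shift of size $O(\vt)$ changes each $1-\psi(z_p)$ by a bounded factor, and changes $\Psi$ by a factor at most $e^{CK\vt\Theta}$. Separating the cases $\Theta\leq K$ and $\Theta>K$ gives, for $k\leq3$,
\begin{equation}\label{eq:der}
\begin{split}
\sum_{p_1,\dots,p_k}\ \sup_{\|w\|_\infty\leq C\vt}|\partial_{z_{p_1}}\cdots\partial_{z_{p_k}}\Psi(z+w)|
&\lesssim(K\Theta)^ke^{CK\vt\Theta}\Psi(z)\\
&\lesssim K^{2k}\Psi(z)+e^{-K/2}\mc E(z_B).
\end{split}
\end{equation}

Consider the path $x(v)$ of Lemma~\ref{lem:path} with $x(0)=x$, and let $\mathfrak a(v)=\E\Psi(x(v))$. Put $\mathfrak m(v)=\min(\sqrt L,v^{-1/2})$. We claim that the sum of $\mc D_{p_1\dots p_k}(v)$ over the indices with exactly $j$ fast entries is
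\begin{equation}\label{eq:D}
\lesssim K^{2k}\big(\sqrt K\,\mathfrak m(v)\big)^j\big(\mathfrak a(v)+\varrho\big).
\end{equation}
First, $\E\mc E(z_B)\lesssim1/\prod_bt_b$ along the whole path. For $v\leq1/2$ this follows by conditioning on $V$ and applying Lemma~\ref{lem:esseen} to the thinned sum. For $v>1/2$ it follows from the bounded density of $V_B$.

We have $\partial_{x_p}=\partial_{z_p}$ for slow $p$, and $\partial_{x_b}=t_b\sum_{k\in N[b]}\partial_{z_k}$ for fast $b$. Since $t_b\leq\sqrt L$, \eqref{eq:der} gives \eqref{eq:D} when $v\leq1/L$.

Let $v>1/L$, and put $\Lambda_B=\mathsf C_{\cdot B}\mathsf C_{BB}^{-1}$. The $b$th column of $\Lambda_B$ is the $b$th unit vector plus a vector whose entries are slow and of size $O(\sqrt K)$. So $\partial_{x_b}$ is the derivative along this column, minus slow derivatives with coefficients $O(\sqrt K)$. Gaussian integration by parts replaces $i$ derivatives along such columns by $v^{-i/2}$ times a polynomial of degree $i$ in $V_B$ with bounded coefficients. Only slow derivatives of $\Psi$ remain, and \eqref{eq:der} applies to them. On $\|V_B\|_\infty\leq K$ the polynomial is $O(K^i)$, which gives \eqref{eq:D}. On the complement, bound the derivatives by $K^6\mc E(z_B)$ and repeat the argument used for $\E\mc E(z_B)$. The Gaussian tail of $V_B$ supplies a factor $e^{-cK^2}$, so this part is absorbed by $\varrho$.

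\emph{Comparison.} We have $n\tilde\E|h_b|^3\lesssim\vt/\sqrt L$ for fast $b$, and $n\tilde\E|h_p|^3\lesssim K\vt$ for slow $p$. The first bound in Lemma~\ref{lem:path} and \eqref{eq:D} give
\[
|\mathfrak a'(v)|\lesssim K^6\big(K^{3/2}\mathfrak m(v)^3\vt/\sqrt L+K\vt\big)\big(\mathfrak a(v)+\varrho\big).
\]
Since $\int_0^1\mathfrak m^3\leq3\sqrt L$, the coefficient has integral $O(K^{15/2}\vt)=o(1)$. By Gronwall's inequality, $\mathfrak a(0)=(1+o(1))\mathfrak a(1)+O(\varrho)$.

Finally, move the mean and covariance of the Gaussian vector $x(1)$ linearly to those of $x^*$. Along this segment the fast covariance block is $I+o(1)$ and all variances are $O(K)$, so \eqref{eq:D} holds as for $v=1$. By \eqref{eq:gaussint} and \eqref{eq:moments}, the derivative of $\E\Psi$ is $O(K^5(K\vt+K^{-6}))=o(1)$ times $\E\Psi+\varrho$. A second use of Gronwall's inequality proves \eqref{eq:local}, and hence \eqref{eq:factor}.

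\medskip\noindent\textbf{Step 5: Inclusion and exclusion.}
Given the data, let $I_j$, for high $j$, be independent Bernoulli variables with means $1-\psi(z_j)$. Put
\[
\hat A_B=\prod_{b\in B}I_b\prod_{k\in N(b)}(1-I_k),\qquad\Omega_B=\hat A_B\prod_{j>B}(1-I_j).
\]
Then $\E F(z)=\E[G(z)\Omega_\emptyset]$. Decomposing according to the last $j$ with $I_j=1$ gives
\[
\Omega_B=\hat A_B-\sum_{j>B}\Omega_{B\cup\{j\}} .
\]
Apply this identity repeatedly, expanding only good sets, up to size $R$. Every good set is reached exactly once, so
\begin{equation}\label{eq:ie}
\Omega_\emptyset=\sum_{r<R}(-1)^r\sum_{\substack{B\text{ good}\\|B|=r}}\hat A_B+(-1)^R\sum_{\substack{B\text{ good}\\|B|=R}}\Omega_B+\sum\pm\,\Omega_{B\cup\{j\}} .
\end{equation}
The last sum runs over good $B$ with $|B|<R$, and over $j>B$ such that $B\cup\{j\}$ is not good.

A term of the last sum vanishes if $j\in N(a)$ for some $a\in B$. Otherwise its absolute expectation is at most $\E\Pi_{B\cup\{j\}}$, and there are three possibilities.
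\begin{itemize}
\item $j\in W(a)\setminus N(a)$ for some $a\in B$. There are $O(s)$ such $j$, so by \eqref{eq:extra} these terms total at most $e^{o(K)}e^{-K/64}$.
\item $j\notin\bigcup_{a\in B}W(a)$, and $j$ fails in $B\cup\{j\}$. These terms total $o(1)$ by \eqref{eq:extra} and \eqref{eq:count}.
\item $j$ passes in $B\cup\{j\}$. Then $B\cup\{j\}$ is forward good, and these terms total $o(1)$ by \eqref{eq:upper} and \eqref{eq:notgood}.
\end{itemize}

For good $B$ the sets $N[b]$ are disjoint, so the conditional expectation of $\hat A_B$ given the data is $\prod_{b\in B}A_b(z)$. Let $\Lambda=\sum_{b\text{ high}}\pi_b$, and suppose first that $\Lambda$ is bounded. By \eqref{eq:factor}, \eqref{eq:notgood} and $\max_b\pi_b\to0$,
\[
\sum_{B\text{ good},\ |B|=r}\E\big[G(z)\hat A_B\big]=g\,\Lambda^r/r!+o(1),\qquad r\leq R .
\]
Multiply \eqref{eq:ie} by $G(z)$, take expectations and use $0\leq\Omega_B\leq\hat A_B$. Neither $g$ nor $\Lambda$ depends on $R$. Letting $n\to\infty$ and then $R\to\infty$ gives
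\begin{equation}\label{eq:poisson}
\E F(z)=g\,e^{-\Lambda}+o(1).
\end{equation}

Suppose next that $\Lambda\to\infty$ along a subsequence, and fix $y>0$. Keep only a final segment of the high coordinates on which $\sum\pi_b\in[y,y+1]$. This leaves their $N(b)$ and $\pi_b$ unchanged, and it can only increase $F$. So $\limsup\E F(z)\leq e^{-y}$ along the subsequence, and \eqref{eq:poisson} holds in this case too.

\medskip\noindent\textbf{Step 6: The Gaussian side.}
The numbers $g$ and $\Lambda$ depend only on $\Sigma_0$, $t$, $K$ and $u$. So \eqref{eq:poisson} holds, with the same $g$ and $\Lambda$, for the vector $z'$ built from $n'\geq n$ observations from $\gamma_{\Sigma_0}$ with $\tau'=n'^{1/m}$. For fixed $n$, the central limit theorem and the law of large numbers show that $z'\to z^G$ in distribution as $n'\to\infty$. Choose $n'$ so large that $|\E F(z')-\E F(z^G)|\leq1/n$. Then $\E F(z^G)=ge^{-\Lambda}+o(1)$, and hence $\E F(z)-\E F(z^G)\to0$. Lemma~\ref{lem:reduce}(b) completes the proof.
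\end{proof}

\end{document}
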